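\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fadc}{\mathfrak a_{\mathbb C}^*}
\newcommand{\faPdc}{\mathfrak a_{P\mathbb C}^*}
\newcommand{\End}{\operatorname{End}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\PW}{\mathrm{PW}}
\newcommand{\pre}{\mathrm{pre}}

\title[A direct comparison of Paley--Wiener spaces]{A direct comparison of the
Paley--Wiener spaces of Arthur and Delorme}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\tableofcontents

\section*{Introduction}

This paper gives a short proof of the theorem of E.~P.~van den Ban and
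S.~Souaifi \cite{BS} that identifies the Paley--Wiener space of J.~Arthur
\cite{Art} with that of P.~Delorme \cite{Del}. Like their proof, ours is
independent of both Paley--Wiener theorems.

We begin with an informal description of the two spaces. Consider a real
reductive group $G$ in Harish-Chandra's class, with maximal compact subgroup
$K$. The Fourier transform of a bi-$K$-finite function $f\in C_c^\infty(G)$ is
the collection of holomorphic functions $\lambda\mapsto\pi_{P,\xi,\lambda}(f)$.
Here $\pi_{P,\xi,\lambda}$ is induced from a parabolic subgroup $P=M_PA_PN_P$, a
discrete series representation $\xi$ of $M_P$ and a parameter
$\lambda\in\faPdc$. Each Paley--Wiener space consists of collections $\varphi$
of operator valued holomorphic functions, subject to a growth estimate and to
compatibility conditions.

For Arthur's space $\PW^A(G,K)$ a single minimal parabolic subgroup $P_0$
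suffices, see \cite[Thm.~3.6]{BSch}. The conditions are the Arthur--Campoli
relations: a linear relation among finitely many $\lambda$-derivatives of
$K$-finite matrix entries must hold for $\varphi$ if it holds for
$\pi_{P_0,\xi,\lambda}(x)$, identically in $x\in G$.

Delorme's space $\PW^D(G,K)$ involves all pairs $(P,\xi)$. By differentiating in
$\lambda$ and taking direct sums one forms representations $\pi_\delta$ and, in
the same way, operators $\varphi_\delta$. These operators must preserve
invariant subspaces and commute with intertwining operators between
subquotients.

The main result of \cite{BS}, Theorem~5.11 there, states that forgetting the
components with $P\neq P_0$ gives a linear isomorphism
\[
\pr:\ \PW^D(G,K)\longrightarrow \PW^A(G,K).
\]
This is Theorem~\ref{t:main} below.

The proof in \cite{BS} passes through a third space. Holomorphic families are
differentiated along arbitrary finite dimensional modules for the ring of
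holomorphic germs. A study of tensor products and subquotients of these modules
allows both sets of conditions to be rewritten in that language. Each set is
then shown to describe the image of the Hecke algebra. For Arthur's conditions
this uses the analyticity of matrix coefficients. For Delorme's it uses a double
commutant theorem and the equivalence between $(\mathfrak g,K)$-modules and
Hecke modules. M.~Olbrich and G.~Palmirotta \cite[\S2]{OP} have since given a
lighter formulation of Delorme's conditions by means of jets, but they refer to
\cite{BS} for the comparison. We know of no other proof that is independent of
the Paley--Wiener theorems.

Here the two definitions are compared as they stand, and none of those tools is
needed. Section~\ref{s:prelim} recalls the two classical results that we use,
the subrepresentation theorem and the finiteness of the set of discrete series
containing a given $K$-type. Both already underlie the setting of \cite{BS}.

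In Section~\ref{s:arthur} we see, by linear algebra, that any finitely many
derivatives of an element of $\PW^A(G,K)$ are matched by a finite linear
combination of group elements, cut down to finitely many $K$-types.

In Section~\ref{s:delorme} we observe that every mixed partial derivative is the
corner entry of one of Delorme's successive derivatives. An Arthur--Campoli
relation therefore says that a single matrix coefficient $\ell(\pi_\delta(x)v)$
vanishes on $G$. The relation then holds for $\varphi$ as soon as
$\varphi_\delta$ preserves the closed span of $\pi_\delta(G)v$.

In Section~\ref{s:comparison} we extend $\varphi\in\PW^A(G,K)$ to all parabolic
subgroups by an explicit formula. One application of the result of
Section~\ref{s:arthur} shows that the extension satisfies all of Delorme's
conditions, which proves the theorem. We end by recovering the description in
terms of the Hecke algebra.

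Several ingredients are borrowed. The embedding of Lemma~\ref{l:embed}, and its
use for extending $\varphi$, come from \cite[Prop.~4.5]{BS}. The duality
argument in Lemma~\ref{l:interp} is that of \cite[Thm.~5.10]{BS}, applied to
group elements. Assembling the derivatives of a family into one representation
is an idea found in \cite[\S9]{Cas} and \cite{Del}. Testing an operator on a
cyclic subspace of a direct sum is the device behind von Neumann's bicommutant
theorem. It is standard for reflexive operator algebras \cite{RR}, and it is
used in \cite[Lemma~5.3]{BS}. Our contribution is to link the two definitions
directly, through the identities \eqref{e:coeff} and \eqref{e:local}.

\section{Notation and preliminaries}\label{s:prelim}

The groups $G$ and $K$ are as in the introduction. For a Fr\'echet space $V$,
the space $\End(V)$ of continuous endomorphisms carries the strong operator
topology. Invariant subspaces are understood to be closed, and intertwining
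operators to be continuous.

The letter $\theta$ always denotes a finite set of $K$-types. Put
$\alpha_\theta(k)=\sum_{\gamma\in\theta}\dim(\gamma)\operatorname{tr}\gamma(k^{-1})$.
If $K$ acts continuously on a Fr\'echet space $V$, then
\begin{equation}\label{e:proj}
e_\theta v:=\int_K\alpha_\theta(k)\,k\cdot v\;dk
\end{equation}
is the projection onto the sum $V^\theta$ of the isotypic components with type
in $\theta$. By this formula, $e_\theta$ preserves $K$-invariant subspaces and
commutes with $K$-intertwining operators.

\subsection{Induced representations}
Fix an Iwasawa decomposition $G=N_0AK$, let $M$ be the centralizer of $A$ in
$K$, and put $P_0=MAN_0$. Below, $P=M_PA_PN_P$ runs through the finitely many
parabolic subgroups containing $A$, and $(\xi,H_\xi)$ through a set of
representatives for the discrete series of $M_P$. For $P=P_0$ this set is the
unitary dual $M^\wedge$.

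By Casselman's subrepresentation theorem \cite[Thm.~8.21]{CM}, every irreducible
admissible $(\mathfrak m_P,K\cap M_P)$-module embeds in a minimal principal
series of $M_P$. As in \cite[\S3]{BS}, each representative $\xi$ is accordingly
taken to be a closed subrepresentation of a smooth minimal principal series of
$M_P$.

For $\lambda\in\faPdc$, let $\pi_{P,\xi,\lambda}$ be the action of $G$ by right
translation on the smooth functions $f:G\to H_\xi$ with
\[
f(namx)=a^{\lambda+\rho_P}\xi(m)f(x),\qquad (n,a,m)\in N_P\times A_P\times M_P.
\]
Restriction to $K$ realizes it on a Fr\'echet space $V_{P,\xi}=C^\infty(K:\xi)$
that is independent of $\lambda$. There $\pi_{P,\xi,\lambda}(x)$ is holomorphic
in $\lambda$, and constant in $\lambda$ if $x\in K$. For $\sigma\in M^\wedge$ we
shorten the index $(P_0,\sigma)$ to $\sigma$.

A theorem of Harish-Chandra (\cite{HC}; see also \cite[\S7.7]{Wal}) says that a
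given irreducible representation of $K\cap M_P$ occurs in only finitely many
discrete series of $M_P$, each time with finite multiplicity. By Frobenius
reciprocity,
\begin{equation}\label{e:finite}
\sum_{P,\xi}\dim V_{P,\xi}^\theta<\infty\qquad\text{for every }\theta.
\end{equation}

The next lemma is induction in stages. We regard $\faPdc$ as a subspace of
$\fadc$ through the decomposition $\fa=(\fa\cap\mathfrak m_P)\oplus\fa_P$.

\begin{lemma}\label{l:embed}
For each $(P,\xi)$ there are $\sigma\in M^\wedge$, $\mu\in\fadc$,
$w\in N_K(\fa)$ and a continuous linear injection $j:V_{P,\xi}\to V_\sigma$ such
that
\[
j\,\pi_{P,\xi,\lambda}(x)=\pi_{\sigma,w(\mu+\lambda)}(x)\,j,
\qquad x\in G,\ \lambda\in\faPdc.
\]
\end{lemma}

\begin{proof}
By our choice of $\xi$, the elements of $H_\xi$ are functions $M_P\to H_\tau$ in
the representation induced from some $\tau\in M^\wedge$ and
$\mu\in(\fa\cap\mathfrak m_P)^*_\C$ on a minimal parabolic subgroup
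${}^*Q=M(A\cap M_P)\,{}^*\!N$ of $M_P$. The group $Q={}^*QA_PN_P$ is minimal
parabolic in $G$, and $\rho_Q=\rho_{{}^*Q}+\rho_P$.

Let $f:G\to H_\xi$ belong to the space of $\pi_{P,\xi,\lambda}$. Then
$f(yx)(1)=f(x)(y)$ for $y\in M_P$. Hence the function $x\mapsto f(x)(1)$
determines $f$, and it lies in the representation induced from $\tau$ and
$\mu+\lambda$ on $Q$. Choose $w\in N_K(\fa)$ with $wQw^{-1}=P_0$, and identify
$m\mapsto\tau(w^{-1}mw)$ with its representative $\sigma\in M^\wedge$. Then
\[
(jf)(x):=f(w^{-1}x)(1)
\]
defines an injective intertwining operator into $\pi_{\sigma,w(\mu+\lambda)}$.
Since $w\in K$, the restriction $(jf)|_K$ is obtained from $f|_K$ by a formula
that does not involve $\lambda$.
\end{proof}

We fix such data $(\sigma,\mu,w,j)$ for each $(P,\xi)$, taking
$(\xi,0,1,\mathrm{id})$ if $P=P_0$.

\subsection{Families}
A \emph{family} $\Phi$ is a collection of holomorphic functions
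$\Phi_{P,\xi}:\faPdc\to\End(V_{P,\xi})$, one for each $(P,\xi)$. A \emph{minimal
family} has components $\Phi_\sigma$ for $P=P_0$ only, and $\pr\Phi$ denotes the
minimal part of a family $\Phi$. An element $u$ of the symmetric algebra
$S(\faPdc)$ acts as a constant coefficient differential operator $\partial_u$,
and we write $\Phi_{P,\xi}(\lambda;u)$ for $\partial_u\Phi_{P,\xi}(\lambda)$.

We say that $\Phi$ has \emph{type} $\theta$ if $\Phi=e_\theta\Phi e_\theta$. By
\eqref{e:finite}, it then has finitely many non-zero components, with values in
the finite dimensional spaces $\End(V_{P,\xi}^\theta)$. Let $\PW^\pre(G,K)$ be
the space of families $\varphi$ that have some type $\theta$ and satisfy, for
some $R>0$,
\begin{equation}\label{e:growth}
\sup_{\lambda\in\faPdc}\,(1+|\lambda|)^n e^{-R|\re\lambda|}\,
\|\varphi_{P,\xi}(\lambda)\|<\infty
\qquad\text{for all }n\in\mathbb N\text{ and all }(P,\xi).
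\end{equation}
Here $|\cdot|$ comes from a Weyl group invariant inner product on $\fa^*$, and
$\|\cdot\|$ is any norm on $\End(V_{P,\xi}^\theta)$. The corresponding space of
minimal families is denoted by $\PW^\pre_{P_0}(G,K)$.

Each $x\in G$ gives a family $\pi(x)$, with components
$\lambda\mapsto\pi_{P,\xi,\lambda}(x)$. For an element $h=\sum_k c_kx_k$ of the
abstract group algebra $\C[G]$ we put
\[
\pi(h):=\sum_k c_k\pi(x_k),\qquad \pi^\theta(h):=e_\theta\,\pi(h)\,e_\theta .
\]

\section{Arthur's relations and interpolation}\label{s:arthur}

\subsection{Arthur's space}
The $K\times K$-finite part of $\End(V_\sigma)$ is the union of the finite
dimensional spaces $\End(V_\sigma^\theta)$, each of which is a sum of isotypic
components. The $K\times K$-finite linear forms on it are therefore the forms
\begin{equation}\label{e:forms}
\psi(T)=\psi'(e_\theta Te_\theta),\qquad
\theta\text{ finite},\quad \psi'\in\End(V_\sigma^\theta)^* .
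\end{equation}
This formula defines $\psi(T)$ for every $T\in\End(V_\sigma)$. We consider
functionals on families, minimal or not, of the form
\begin{equation}\label{e:L}
L(\Phi)=\sum_{i=1}^N\psi_i\bigl(\Phi_{\sigma_i}(\lambda_i;u_i)\bigr),
\end{equation}
with $(\sigma_i,\lambda_i,u_i)\in M^\wedge\times\fadc\times S(\fadc)$ and with
$\psi_i$ as in \eqref{e:forms}.

\begin{definition}
We call $L$ an \emph{Arthur--Campoli functional} if $L(\pi(x))=0$ for all
$x\in G$. Arthur's space $\PW^A(G,K)$ is the common kernel in
$\PW^\pre_{P_0}(G,K)$ of all such functionals.
\end{definition}

\subsection{Interpolation by group elements}
Let $Z$ be a finite subset of $M^\wedge\times\fadc\times S(\fadc)$. We say that
$\Phi$ and $\Psi$ \emph{agree on $Z$} if
$\Phi_\sigma(\lambda;u)=\Psi_\sigma(\lambda;u)$ for all $(\sigma,\lambda,u)\in Z$.

\begin{lemma}\label{l:interp}
Let $\varphi\in\PW^A(G,K)$ have type $\theta$. For every finite set $Z$ there is
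an $h\in\C[G]$ such that $\varphi$ and $\pi^\theta(h)$ agree on $Z$.
\end{lemma}

\begin{proof}
Consider the linear map
\begin{equation}\label{e:J}
J(\Phi):=\bigl(e_\theta\,\Phi_\sigma(\lambda;u)\,e_\theta\bigr)_{(\sigma,\lambda,u)\in Z}
\ \in\ Y:=\bigoplus_{(\sigma,\lambda,u)\in Z}\End(V_\sigma^\theta).
\end{equation}
If $y^*\in Y^*$ vanishes on $J(\pi(x))$ for all $x\in G$, then $y^*\circ J$ is
an Arthur--Campoli functional, so $y^*$ vanishes on $J(\varphi)$. As $Y$ is
finite dimensional, $J(\varphi)$ lies in the linear span of the $J(\pi(x))$.
Thus $J(\varphi)=J(\pi(h))$ for some $h\in\C[G]$. This is the assertion, because
$\varphi=e_\theta\varphi e_\theta$ and $e_\theta$ is independent of $\lambda$.
\end{proof}

\section{Delorme's conditions and matrix coefficients}\label{s:delorme}

\subsection{The entries of a successive derivative}
Let $V$ be a Fr\'echet space, let $F:\faPdc\to\End(V)$ be holomorphic, and let
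$\eta=(\eta_1,\dots,\eta_n)$ be a sequence in $\faPdc$, with $n\geq0$. Delorme's
successive derivative $F^{(\eta)}$, see \cite[\S1.5]{Del} or \cite[\S4.1]{BS},
is defined recursively by $F^{(\emptyset)}=F$ and
\begin{equation}\label{e:derived}
F^{(\eta)}=
\begin{pmatrix}F^{(\eta')}&\partial_{\eta_1}F^{(\eta')}\\[2pt] 0&F^{(\eta')}\end{pmatrix},
\qquad \eta'=(\eta_2,\dots,\eta_n).
\end{equation}
It is a $2^n\times2^n$ matrix, acting on the direct sum of $2^n$ copies of $V$.

\begin{lemma}\label{l:entries}
\leavevmode
\begin{enumerate}
\item[(a)] Each entry of $F^{(\eta)}$ equals $\partial_uF$ for some
$u\in S(\faPdc)$, possibly zero, that does not depend on $F$.
\item[(b)] The upper right entry is $\partial_{\eta_1}\cdots\partial_{\eta_n}F$.
\item[(c)] If $F$ is constant, then $F^{(\eta)}=\operatorname{diag}(F,\dots,F)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Each assertion is trivial for $n=0$, and passes from $\eta'$ to $\eta$ by
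\eqref{e:derived}.
\end{proof}

\subsection{Delorme's space}
A \emph{list} $\delta$ is a finite sequence of quadruples
$(P,\xi,\lambda,\eta)$, where $\lambda\in\faPdc$ and $\eta$ is a finite sequence
in $\faPdc$. Repetitions are allowed. For a family $\Phi$ we put
\[
\Phi_\delta:=\bigoplus_{(P,\xi,\lambda,\eta)\text{ in }\delta}\Phi_{P,\xi}^{(\eta)}(\lambda),
\]
and we write $V_\delta$ for the space on which this operator acts. By the
Leibniz rule, $\pi_\delta(x):=\pi(x)_\delta$ defines a representation of $G$ in
$V_\delta$. By Lemma~\ref{l:entries}(c), the group $K$ acts on $V_\delta$
coordinatewise, and hence so does the projection \eqref{e:proj}. As $e_\theta$
is independent of $\lambda$, Lemma~\ref{l:entries}(a) gives
\begin{equation}\label{e:cut}
\pi^\theta(h)_\delta=e_\theta\,\pi_\delta(h)\,e_\theta,\qquad h\in\C[G].
\end{equation}

\begin{definition}\label{d:delorme}
Delorme's space $\PW^D(G,K)$ consists of the families $\varphi\in\PW^\pre(G,K)$
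with the following two properties.
\begin{enumerate}
\item[(a)] For every list $\delta$, each $G$-invariant subspace of $V_\delta$ is
stable under $\varphi_\delta$.
\item[(b)] Let $\delta_1,\delta_2$ be lists, let
$U_i\subset W_i\subset V_{\delta_i}$ be $G$-invariant subspaces, and let
$\bar\varphi_{\delta_i}$ be the operator induced on $W_i/U_i$. Then
$T\bar\varphi_{\delta_1}=\bar\varphi_{\delta_2}T$ for every $G$-intertwining
operator $T:W_1/U_1\to W_2/U_2$.
\end{enumerate}
\end{definition}

\subsection{Relations as matrix coefficients}
We can now prove one inclusion.

\begin{prop}\label{p:DtoA}
If $\varphi\in\PW^D(G,K)$, then $\pr\varphi\in\PW^A(G,K)$.
\end{prop}

\begin{proof}
Let $L$ be an Arthur--Campoli functional. A form \eqref{e:forms} is a finite sum
of forms $T\mapsto\ell(Tv)$, with $v\in V_\sigma$ and with $\ell$ a continuous
linear form on $V_\sigma$. Expanding also each $u_i$ into monomials, we may
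write
\[
L(\Phi)=\sum_{i=1}^N\ell_i\bigl(\Phi_{\sigma_i}(\lambda_i;u_i)\,v_i\bigr),
\]
where $u_i$ is the product of the members of a sequence $\eta^i$ in $\fadc$,
possibly empty.

Let $\delta$ be the list of the $N$ quadruples
$(P_0,\sigma_i,\lambda_i,\eta^i)$. The $i$-th summand of $V_\delta$ is a direct
sum of copies of $V_{\sigma_i}$. Let $v\in V_\delta$ be the vector whose $i$-th
component is $(0,\dots,0,v_i)$, and let $\ell$ be the continuous linear form on
$V_\delta$ whose $i$-th component is $(\ell_i,0,\dots,0)$. By
Lemma~\ref{l:entries}(b),
\begin{equation}\label{e:coeff}
L(\Phi)=\ell(\Phi_\delta v)\qquad\text{for every family }\Phi .
\end{equation}
Taking $\Phi=\pi(x)$, we see that $\ell$ vanishes on the closed linear span $W$
of $\pi_\delta(G)v$. This subspace is invariant and contains $v$, so
$\varphi_\delta v\in W$ by Definition~\ref{d:delorme}(a). Hence
$L(\varphi)=\ell(\varphi_\delta v)=0$.
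\end{proof}

\section{Comparison of the two spaces}\label{s:comparison}

\subsection{Extension from the minimal parabolic subgroup}
Fix $\theta$. For each $(P,\xi)$, with its data $(\sigma,\mu,w,j)$ from
Lemma~\ref{l:embed}, the operator $j$ commutes with $e_\theta$ and restricts to
an injection $V_{P,\xi}^\theta\to V_\sigma^\theta$. Choose any linear left
inverse $r:V_\sigma^\theta\to V_{P,\xi}^\theta$. Given a minimal family $\Phi$
of type $\theta$, we define a family $E\Phi$ of type $\theta$ by
\[
(E\Phi)_{P,\xi}(\lambda):=r\,\Phi_\sigma(w(\mu+\lambda))\,j .
\]
By the chain rule,
\begin{equation}\label{e:chain}
(E\Phi)_{P,\xi}(\lambda;u)=r\,\Phi_\sigma(w(\mu+\lambda);wu)\,j,
\qquad u\in S(\faPdc).
\end{equation}

\begin{lemma}\label{l:ext}
\leavevmode
\begin{enumerate}
\item[(a)] If $\varphi\in\PW^\pre_{P_0}(G,K)$ has type $\theta$, then
$E\varphi\in\PW^\pre(G,K)$ and $\pr E\varphi=\varphi$.
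\item[(b)] $E(\pr\pi^\theta(h))=\pi^\theta(h)$ for all $h\in\C[G]$.
\end{enumerate}
\end{lemma}

\begin{proof}
The numbers $|w(\mu+\lambda)|$ and $|\re w(\mu+\lambda)|$ differ from
$|\lambda|$ and $|\re\lambda|$ by at most $|\mu|$. Hence $E\varphi$ satisfies
\eqref{e:growth} with the same $R$ as $\varphi$. For $P=P_0$ we have
$\sigma=\xi$, $\mu=0$, $w=1$, and $j$ and $r$ are identity maps. This proves
(a). For (b), Lemma~\ref{l:embed} gives
\[
r\,e_\theta\,\pi_{\sigma,w(\mu+\lambda)}(h)\,e_\theta\,j
=r\,j\,e_\theta\,\pi_{P,\xi,\lambda}(h)\,e_\theta
=e_\theta\,\pi_{P,\xi,\lambda}(h)\,e_\theta .\qedhere
\]
\end{proof}

\subsection{Proof of the main theorem}

\begin{thm}[van den Ban--Souaifi]\label{t:main}
The projection $\pr$ restricts to a linear isomorphism
$\PW^D(G,K)\to\PW^A(G,K)$.
\end{thm}

\begin{proof}
By Proposition~\ref{p:DtoA}, $\pr$ maps the first space into the second.

For injectivity, let $\varphi\in\PW^D(G,K)$. Definition~\ref{d:delorme}(b),
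applied to the intertwining operator $j$ of Lemma~\ref{l:embed}, gives
\[
j\,\varphi_{P,\xi}(\lambda)=\varphi_\sigma(w(\mu+\lambda))\,j .
\]
As $j$ is injective, $\pr\varphi=0$ implies $\varphi=0$.

For surjectivity, let $\varphi\in\PW^A(G,K)$ have type $\theta$. By
Lemma~\ref{l:ext}(a), it suffices to verify the two conditions of
Definition~\ref{d:delorme} for $E\varphi$. Let $\delta_1,\delta_2$ be lists. By
Lemma~\ref{l:entries}(a) and \eqref{e:chain}, there is a finite set $Z$ such
that, for minimal families $\Phi$ of type $\theta$, the operators
$(E\Phi)_{\delta_1}$ and $(E\Phi)_{\delta_2}$ depend only on the values
$\Phi_\sigma(\lambda;u)$ with $(\sigma,\lambda,u)\in Z$. By
Lemma~\ref{l:interp}, there is an $h\in\C[G]$ such that $\varphi$ and
$\pi^\theta(h)$ agree on $Z$. Using Lemma~\ref{l:ext}(b) and \eqref{e:cut}, we
obtain
\begin{equation}\label{e:local}
(E\varphi)_{\delta_i}=\bigl(E(\pr\pi^\theta(h))\bigr)_{\delta_i}
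=e_\theta\,\pi_{\delta_i}(h)\,e_\theta,\qquad i=1,2,
\end{equation}
with the same $h$ for both lists.

The action of $h$ preserves $G$-invariant subspaces, induces the action of $h$
on every subquotient, and commutes with $G$-intertwining operators. By
\eqref{e:proj}, the same three statements hold for $e_\theta$. They therefore
hold for the product in \eqref{e:local}. This gives conditions (a) and (b), so
$E\varphi\in\PW^D(G,K)$.
\end{proof}

\subsection{The description by the Hecke algebra}
We finish with the characterization obtained in \cite[Thm.~5.10 and
Prop.~5.13]{BS}, which was not needed above. The Hecke algebra $\mathbb H(G,K)$
consists of the bi-$K$-finite distributions on $G$ with support in $K$. Any
distribution $D$ supported in $K$ defines a minimal family $\pi(D)$ by
$\pi(D)_\sigma(\lambda)v=\langle D,\pi_{\sigma,\lambda}(\cdot)v\rangle$.

\begin{prop}
An element $\varphi\in\PW^\pre_{P_0}(G,K)$ lies in $\PW^A(G,K)$ if and only if,
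for every finite set $Z$, there is a $D\in\mathbb H(G,K)$ such that $\varphi$
and $\pi(D)$ agree on $Z$.
\end{prop}

\begin{proof}
Writing $x\in N_0\,a(x)\kappa(x)$ for the Iwasawa decomposition, we have
\[
(\pi_{\sigma,\lambda}(x)v)(k)=a(kx)^{\lambda+\rho_{P_0}}\,v(\kappa(kx)).
\]
For $K$-finite $v$ this is real analytic in $(x,k,\lambda)$, and a $K$-finite
linear form on $V_\sigma$ is given by integration over $K$ against an analytic
function. Hence, for every $L$ of the form \eqref{e:L}, the function
$F_L(x):=L(\pi(x))$ is analytic on $G$, and $L(\pi(D))=\langle D,F_L\rangle$.
In particular, Arthur--Campoli functionals vanish on every $\pi(D)$, which
proves the ``if'' part.

Conversely, suppose that $L(\pi(D))=0$ for all $D$ supported in $K$. Then $F_L$
vanishes to infinite order along $K$. As $K$ meets every component of $G$, we
get $F_L=0$, so $L$ is an Arthur--Campoli functional. The proof of
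Lemma~\ref{l:interp} therefore applies with the $\pi(D)$ in place of the
$\pi(x)$. It shows that an element of $\PW^A(G,K)$ of type $\theta$ agrees on
$Z$ with $e_\theta\pi(D)e_\theta$ for some $D$ supported in $K$. This family
equals $\pi(D')$, where
$D'=(\alpha_\theta\,dk)*D*(\alpha_\theta\,dk)\in\mathbb H(G,K)$.
\end{proof}

\end{document}
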